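# The 2-connected rational homology 7-spheres given by the Grove–Ziller construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette, Kerin and Shankar showed that their family of non-negatively curved 7-manifolds contains infinitely many that are not homotopy equivalent to $S^3$-bundles over $S^4$. We determine, up to diffeomorphism, exactly which rational homology spheres the family contains. The answer depends only on the homotopy type, and the Grove–Ziller construction yields no other 2-connected rational homology 7-spheres. We also disprove their conjecture on codimension-one foliations.

## 1. Introduction

Throughout, $M$ is a closed smooth 2-connected 7-manifold with $H^4(M)=H^4(M;\mathbb Z)$ of finite order $n$. We write $\mathbb Z_p$ for the $p$-adic integers and $v_p$ for the $p$-adic valuation.

### Known results

Grove and Ziller [GZ] proved that a closed cohomogeneity one manifold with two singular orbits of codimension two has an invariant metric with $\sec\ge0$. Its quotient by a freely acting closed subgroup then also has $\sec\ge 0$. We call such a manifold a *Grove–Ziller quotient*. The use of such quotients in general is credited to Wilking in [GKS2].

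- All $S^3$-bundles over $S^4$ are Grove–Ziller quotients [GZ].
- Goette, Kerin and Shankar [GKS1] constructed a six-parameter family $M_{\underline a,\underline b}$ of Grove–Ziller quotients and computed their Eells–Kuiper invariants. They showed that the family contains all homotopy 7-spheres. For this case, $n=1$, the recent preprint [HLY] obtains positive curvature.
- In [GKS2] they computed the linking form. They deduced that infinitely many $M_{\underline a,\underline b}$ are not homotopy equivalent to $S^3$-bundles over $S^4$, and that this can happen only when $n$ is not squarefree.

They conjectured in [GKS2] that every 2-connected 7-manifold with the cohomology ring of such a bundle has a non-negatively curved codimension-one singular Riemannian foliation with singular leaves of codimension two, together with a Seifert fibration. Such a foliation splits $M$ into two 2-disc bundles. The question of which $M$ split in this way is left open in [DGK]. By [DK], $H^4(M)$ must be cyclic.

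To my knowledge, the homotopy, homeomorphism and diffeomorphism types in the family have not been determined.

### New results

Suppose $M$ is oriented and $H^4(M)$ is cyclic with generator $g$. Write $\operatorname{lk}(g,g)=\rho/n$. Call a prime $p\mid n$ **exceptional** if $\rho$ is not a square modulo $p^{v_p(n)}$. This does not depend on $g$. By [KS], $M$ is homotopy equivalent to an $S^3$-bundle over $S^4$ exactly when some orientation has no exceptional prime.

**Theorem A.** *The following are equivalent.*

1. *$M$ is diffeomorphic to some $M_{\underline a,\underline b}$.*
2. *$M$ is homotopy equivalent to a Grove–Ziller quotient.*
3. *$H^4(M)$ is cyclic, and $M$ has an orientation such that*
   - *every exceptional prime $p$ is odd and has $v_p(n)$ even;*
   - *if $3$ is exceptional, then $p_1(M)\in 3H^4(M)$.*

*In particular, every $M$ satisfying (3) has an $SO(3)$-invariant metric with $\sec\ge0$.*

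**Corollary.** *The following admit metrics with $\sec\ge0$:*

- *every closed smooth manifold homotopy equivalent to an $S^3$-bundle over $S^4$ with non-zero Euler number;*
- *every closed smooth 2-connected 7-manifold with $H^4\cong\mathbb Z/m^2$ or $\mathbb Z/2m^2$, where $m$ is odd.*

For the second item, orient $M$ so that $3$ is not exceptional. This is possible because $-1$ is not a square modulo 3.

For Euler number $\pm 1$, the first item is the main theorem of [GKS1]. The second item contains the main theorem of [GKS2]. In those cohomology types it gives every linking form, every Pontryagin class and every smooth structure.

The linking form alone does not decide membership in the family. For example, a manifold with form $5/36$ occurs exactly when $3\mid p_1$.

**Theorem B.** *If $M$ is a union of two linear 2-disc bundles glued along their boundaries, then $H^4(M)$ has a generator $g$ with $\operatorname{lk}(g,g)=\pm\rho/n$ and $\rho\equiv1\pmod 8$. Hence the conjecture of [GKS2] is false.*

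For a counterexample, plumb two $D^4$-bundles over $S^4$ with Euler number 3. The boundary has $H^4=\mathbb Z/8$ and linking form $\pm3/8$.

The metrics in Theorem A are those of [GKS1]; what is new is the list of manifolds that carry them. I do not decide whether manifolds violating (3) have $\sec\ge0$ for other reasons, and I do not treat $H^4\cong\mathbb Z$.

## 2. Background

### 2.1 Invariants

An oriented $M$ bounds a 3-connected manifold $W$. The inverse of its intersection form is a rational pairing $x\cdot y$ on $H^4(W)$, and $H^4(W)$ maps onto $H^4(M)$. Let $p_W$ and $p_M$ be the spin classes, so that $2p_M=p_1(M)$. Put
$$\operatorname{lk}(x,y)=x\cdot y\in\mathbb Q/\mathbb Z,\qquad q(x)=\tfrac12\,x\cdot(x+p_W)\in\mathbb Q/\mathbb Z,$$
$$\mu(M)=\tfrac18\big(p_W\cdot p_W-\operatorname{sign}W\big)\in\mathbb Q/28\mathbb Z .$$
Thus $\mu$ is 28 times the classical Eells–Kuiper invariant. We have $q(x)-q(-x)=\operatorname{lk}(x,p_M)$ and
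$$8\mu(M)\equiv\operatorname{lk}(p_M,p_M)\pmod{\mathbb Z}.\tag{2.1}$$
Van der Blij's formula [vdB] holds for every non-degenerate lattice with a characteristic covector. It gives
$$\sum_{x\in H^4(M)}\exp(2\pi i\,q(x))=\sqrt n\,\exp(-2\pi i\,\mu(M)).\tag{2.2}$$

**Classification theorem** ([Cr]; the case of finite $H^4$ in [CN, Theorem 1.4]). *Two such oriented manifolds are diffeomorphic if their triples $(H^4,\operatorname{lk},p_M)$ are isomorphic and their invariants $\mu$ agree.*

### 2.2 The family

In the unit quaternions let $Q=\langle i,j\rangle$, $K_-=\{e^{i\theta}\}\cdot Q$ and $K_+=\{e^{j\theta}\}\cdot Q$. Let $K_\pm$ act linearly on $D^2$ with $\partial D^2=K_\pm/Q$, so that the circles act with weight 4. If $K_\pm$ act freely on a manifold $X$ and the actions agree on $Q$, put
$$\mathcal D(X)=(X\times_{K_-}D^2)\cup_{X/Q}(X\times_{K_+}D^2).$$

For $m\equiv1\pmod 4$, let $\phi_m:K_\pm\to S^3$ be the $m$-th power on the circle and the identity on $Q$. Then $M_{\underline a,\underline b}=\mathcal D(S^3\times S^3)$, where $\gamma\in K_-$ acts by
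$$(x,y)\mapsto\big(\phi_{a_1}(\gamma)x,\ \phi_{a_2}(\gamma)\,y\,\phi_{a_3}(\gamma)^{-1}\big),$$
and $K_+$ acts in the same way using $\underline b$.

We reparametrise. Call $(a,k,l)$ *admissible* if $a$ and $k$ are odd, $l$ is even, and $\gcd(a,kl)=1$. After changing the signs of $a$ and of $(k,l)$ if necessary, $\underline a=(a,k+l,k-l)$ is a triple allowed in [GKS1], and all allowed triples arise this way. These sign changes do not affect the quantities $h,s,e,P,\Delta$ below.

Let $\underline b$ come from $(b,k',l')$. Put $h=kl$ and $s=k^2+l^2+4$, define $h',s'$ likewise, and set
$$e=\tfrac12(a^2h'-b^2h),\qquad P=\tfrac14(a^2s'-b^2s).$$
With $(\theta_1,\theta_2,\theta_3)=\frac{2\pi t}{a}(2,k,l)$, define
$$B_1=\frac18\sum_{t=1}^{|a|-1}\frac{14\cos\theta_1+\cos\theta_2\cos\theta_3}{\sin^2\theta_1\,\sin\theta_2\,\sin\theta_3},$$
and define $B_2,B_3$ by permuting the indices cyclically. These numbers depend only on $|a|$ and on $(k,l)$ modulo $a$. Put
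$$\Delta(a,k,l)=(2B_1+kB_2+lB_3)/a^2 .$$

All the manifolds contain the same dense open set $(-1,1)\times(S^3\times S^3)/Q$, and we orient them by one fixed orientation of this set. We take the orientation opposite to that of [GKS1].

**Theorem** ([GKS1, Theorems B and C]). *For $e\neq0$, the manifold $M_{\underline a,\underline b}$ is 2-connected with $H^4\cong\mathbb Z/|e|$. It has an $SO(3)$-invariant metric with $\sec\ge0$, and*
$$\mu=\frac18\Big(\frac{P^2}{a^2b^2e}-\operatorname{sgn}e\Big)+\Delta(a,k,l)-\Delta(b,k',l').\tag{2.3}$$

## 3. Double disc bundles

### 3.1 The linking form

Suppose $M=\mathcal D(N)$ with $N$ simply connected. Write $M_\pm$ for the two halves and $L=N/Q$.

Let $E$ be the unit sphere in $\mathbb H^m$ for large $m$, and let $Y=\mathcal D(E)$. In the degrees that concern us, $Y$ is the homotopy pushout of $BK_-\leftarrow BQ\to BK_+$.

In degrees 1 to 4, the cohomology of $BK_\pm$ is $0,\mathbb Z/2,0,\mathbb Z$, and that of $BQ$ is $0,(\mathbb Z/2)^2,0,\mathbb Z/8$. All three groups in degree 4 are generated by the class from $BS^3$ that restricts to the square of a generator of $H^2(BS^1)$. The map $H^2(BK_-)\oplus H^2(BK_+)\to H^2(BQ)$ is bijective. By van Kampen and Mayer–Vietoris, $Y$ is 3-connected and
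$$H^4(Y)=\Lambda:=\{(x,y)\in\mathbb Z^2: x\equiv y \bmod 8\}.$$

The manifold $\mathcal D(N\times E)$ fibres over $M$ with fibre $E$, so we identify its low-degree homotopy and cohomology with those of $M$. It also fibres over $Y$, with fibre $N$ and projection $\pi$. Hence $N$ is 2-connected, and transgression gives an exact sequence
$$0\to H^3(N)\xrightarrow{(\tau_-,\tau_+)}\Lambda\xrightarrow{\ \pi^*\ }H^4(M)\to0.\tag{3.1}$$

An orientation of $M$ orients $L=\partial M_-$ and $N$. Let $\omega$ be the intersection form on $H^3(N)\cong\mathbb Z^2$. Define $e$ by $8e=\det(\tau_-,\tau_+)$ in a symplectic basis, so that $|e|=n$. Put
$$g_-=\pi^*(8,0),\qquad g_+=\pi^*(0,-8).$$
By (3.1),
$$\tau_-(v)\,g_-=\tau_+(v)\,g_+\qquad\text{for all }v\in H^3(N).\tag{3.2}$$

The next proof adapts the Mayer–Vietoris argument of [GKS2].

**Proposition 3.1.** *The maps $\tau_\pm$ are onto $\mathbb Z$. Each of $g_\pm$ generates $H^4(M)$, and $\operatorname{lk}(g_-,g_+)=\pm1/e$ with a universal sign.*

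*Proof.* The group $Q$ is generated by elements of the two circles, so $K_\pm$ act trivially on $H^*(N)$. The 5-manifold $N/K_\pm$ is therefore non-orientable, with fundamental group $\mathbb Z/2$. By duality,
$$H^4(M_\pm)\cong H_1(\mathbb Z/2;\mathbb Z^{\rm sign})=0.$$
The Serre spectral sequences over $BK_\pm$ and $BQ$ now show that $\tau_\pm$ is onto. They also identify
$$H^3(M_\pm)=\ker\tau_\pm,\qquad H^3(L)=\{v\in H^3(N):8\mid\tau_\pm v\}.$$

The Mayer–Vietoris map $\delta:H^3(L)\to H^4(M)$ is onto. We claim that, with a suitable sign convention for $\delta$,
$$\delta v=\pi^*(\tau_-v,0)=\tfrac18\tau_-(v)\,g_-=\tfrac18\tau_+(v)\,g_+ .\tag{3.3}$$
Regard $\tau_-v$ as an element of $H^4(BK_-,BQ)=8\mathbb Z$. It suffices to compare $\pi^*\tau_-v$ with the coboundary of $v$ in $H^4(M_-,L)$. This group is $H^3(L)/\ker\tau_-\cong\mathbb Z$, so we may work rationally.

Represent $\tau_-v$ by a relative cocycle $z$. By the definition of transgression, $\pi^*z$ is the coboundary of a cochain $\psi$ on $M_-$ that represents $v$ on the fibre $N$. Then $\psi|_L$ is a cocycle representing $v$. This proves (3.3), so each of $g_\pm$ generates.

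Define $u_\pm\in\ker\tau_\pm$ by $\omega(\cdot,u_\pm)=\tau_\pm$. Then $\omega(u_-,u_+)=8e$. Write $v\in H^3(L)$ rationally as $\lambda_-u_-+\lambda_+u_+$, so that $\lambda_-=\tau_+(v)/8e$.

The classes $\lambda_-u_-$ on $M_-$ and $-\lambda_+u_+$ on $M_+$ differ on $L$ by the integral class $v$. They glue to a class $\xi\in H^3(M;\mathbb Q/\mathbb Z)$ with Bockstein $\pm\delta v$. The intersection form of $L$ is $\omega/8$. So, with universal signs,
$$\operatorname{lk}(\delta v,\delta v')=\pm\langle\xi|_L\smile v',[L]\rangle=\pm\frac{\tau_+(v)\,\tau_-(v')}{64e}.$$
Now take $\tau_+v=\tau_-v'=8$. ∎

### 3.2 Proof of Theorem B

**Lemma 3.2.** *If $M$ is a union of two linear 2-disc bundles with common boundary $L$, then $M=\mathcal D(N)$, where $N$ is the universal cover of $L$. The two circle actions on $N$ lift the rotations of the fibres.*

*Proof.* Let $Z_\pm$ be the 5-dimensional bases, and let $F$ be the homotopy fibre of $L\to M$. Grove and Halperin [GH, §1] prove the following (see also [DGK]).

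- If both circle bundles $L\to Z_\pm$ are orientable, then $F\simeq_{\mathbb Q}S^1\times S^1\times\Omega S^3$.
- If exactly one is orientable, then $F\simeq_{\mathbb Q}S^1\times S^3\times\Omega S^5$.
- If neither is orientable, then $\pi_1(F)\cong Q$.

Since $M$ is a simply connected rational homology 7-sphere, $H^*(L;\mathbb Q)\to H^*(F;\mathbb Q)$ is bijective in degrees at most 5.

In the first case, Mayer–Vietoris shows that $H^2(L;\mathbb Q)$ is spanned by classes from $Z_\pm$, and these have cube zero. But classes with cube zero do not span $H^2(F;\mathbb Q)$. In the second case $b_3(L)=1$, which is impossible for a closed orientable 6-manifold.

So neither bundle is orientable. As $M$ is 2-connected, $\pi_1(L)\cong\pi_1(F)\cong Q$. By van Kampen the two fibre classes generate $Q$, and we may call them $i$ and $j$.

The principal $O(2)$-bundle of $L\to Z_-$ is the double cover $N/\langle i\rangle$ of $L$. Its circle action lifts to a free action on $N$ of the fourfold covering circle. This circle contains the deck transformation $i$ and is inverted by $j$. Together with $Q$ it gives a free $K_-$-action with quotient $Z_-$, and the disc bundle is $N\times_{K_-}D^2$. The other side is treated in the same way. ∎

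By Proposition 3.1 there is $v$ with $\tau_-v=1$. Then $\rho:=\tau_+v\equiv1\pmod8$ by the definition of $\Lambda$, and $g_-=\rho g_+$ by (3.2). Hence $\operatorname{lk}(g_-,g_-)=\pm\rho/n$. This proves Theorem B. ∎

### 3.3 Invariants of the family

Write $H_p=H^4(M)\otimes\mathbb Z_p$. Its linking form takes values in $\mathbb Q_p/\mathbb Z_p$.

**Proposition 3.3.** *Let $M=M_{\underline a,\underline b}$, with $e\ne0$ as in §2.2.*

*(i) If $p\nmid ab$, then $H_p$ has a generator $g$ with*
$$\operatorname{lk}(g,g)=\frac1e,\qquad p_M=\frac P{ab}\,g.$$

*(ii) If $p\nmid 2hh'$, then $H_p$ has a generator $g$ with*
$$\operatorname{lk}(g,g)=\frac1{hh'e},\qquad p_M=\frac{sh'-s'h}4\,g.$$

*Proof.* Here $\pi$ is the fibre product of the sphere bundles of two rank-4 bundles $U,V$ over $Y$. The circle of $K_-$ has weights $(a,a)$ on $U$ and $(2k,2l)$ on $V$.

A fixed basis of $H^3(S^3\times S^3)$ therefore transgresses to the Euler classes $(a^2,b^2)$ and $(4h,4h')$. So the two definitions of $e$ agree up to a fixed sign. Thus $\operatorname{lk}(g_-,g_+)=\eta/e$, where $\eta=\pm1$ is independent of the parameters, and
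$$a^2g_-=b^2g_+,\qquad 4h\,g_-=4h'g_+ .$$

Let $H$ be the bundle over $Y$ associated with the standard representation of $K_\pm$ on $\mathbb H$. Comparing the two fibrations of $\mathcal D(N\times E)$ shows that $TM$ is stably $\pi^*(U+V+TY-mH)$.

On the quotient of $E$ by either circle, $TY-mH$ is stably the plane bundle of weight 4. So the first component of $p_1(U+V+TY-mH)$ is
$$2a^2+4k^2+4l^2+16=2a^2+4s,$$
and the second is $2b^2+4s'$. Since $Y$ is 3-connected and $\Lambda$ is torsion-free, we may halve this to get the spin class:
$$p_M=\pi^*(a^2+2s,\ b^2+2s')=\pi^*(2s,2s').$$
It follows that
$$a^2p_M=\pi^*(0,8P)=-Pg_+,\qquad 4p_M=sg_--s'g_+.$$
For (i) take $g=-(b/a)g_+=-(a/b)g_-$. For (ii) take $g=g_+/h=g_-/h'$.

Finally, the triples $(1,1,0)$ and $(1,5,2)$ give $e=5$ and $P=7$. Comparing (2.1) with (2.3) for this example gives $\eta=1$. ∎

## 4. Necessity in Theorem A

The implication (1)⇒(2) holds by construction. Condition (3) is homotopy invariant, because the linking form is, and so is $p_1$ modulo 3 by Wu's theorem. For (2)⇒(3) it therefore suffices to treat Grove–Ziller quotients themselves.

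**The family $M_{\underline a,\underline b}$.** Reverse the orientation if $e<0$. Let $p$ be exceptional. By Proposition 3.3(i), $p\mid ab$, so $p$ is odd. Since $p\mid e$, admissibility forces $p$ to divide both $a$ and $b$, and hence $p\nmid hh'$.

By Proposition 3.3(ii), $hh'$ is a non-square modulo $p$. The form $h'x^2-hy^2$ is then anisotropic modulo $p$, so
$$v_p(n)=2\min\big(v_p(a),v_p(b)\big).$$
If $p=3$, then $s\equiv s'\equiv1+1+4\equiv0\pmod 3$, so $3$ divides $p_M$. Thus (3) holds.

**General Grove–Ziller quotients.** Such a manifold is a union of two 2-disc bundles, so $M=\mathcal D(N)$ by Lemma 3.2.

The common boundary $L$ is a double coset space of a compact Lie group. The fibre rotations are generated by left-invariant vector fields that the principal isotropy group preserves up to sign. For the metric induced by a bi-invariant one, these are local Killing fields on $L$. Hence the two circles act isometrically on $N$.

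Let $G$ be the closure of the group the circles generate. It is compact and connected. It is semisimple, because each circle is inverted by an element of $G$.

Let $G_1,G_2,\dots$ be the simple factors of the universal cover of $G$. The transgression
$$H^3(N;\mathbb Q)\to\bigoplus_t H^4(BG_t;\mathbb Q)$$
is injective by (3.1). So two of its components, say those for $G_1$ and $G_2$, are linearly independent.

A non-zero class in $H^4(BG_t;\mathbb Q)$ restricts non-trivially to every circle, whereas transgression vanishes for a circle with a fixed point. So $G_1$ and $G_2$ each act with finite isotropy. Since $\dim N=6$, both are $S^3$.

Under $H^4(BG_t)\cong H^3(G_t)$, transgression is restriction to an orbit. The orbit map $G_1\times G_2\to N$ therefore has non-zero degree. It is thus a covering, and so a diffeomorphism. The remaining factors commute with left translations, so they act by right translations. Hence $G$ acts on $N=S^3\times S^3$ through the two-sided action of $(S^3)^4$.

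Let $\xi_\pm\in\operatorname{Im}\mathbb H$ be the components of the generators of the two circles in one of these four factors. Conjugation by $\exp(\frac\pi2\xi_\mp)$ sends $\xi_\pm$ to $-\xi_\pm$. So either both components vanish, or they are perpendicular and have odd integer lengths. In the second case, after a conjugation, $K_-$ and $K_+$ map to this factor by homomorphisms of the form $\phi_m$.

On each sphere of $N$ the action is therefore trivial, one-sided or two-sided. It is not trivial, by (3.1). It is not two-sided on both spheres, since $Q$ would then fix $(1,1)$. If it is two-sided on exactly one sphere, then $M$ is some $M_{\underline a,\underline b}$.

In the remaining case both actions are one-sided. Then $\tau_-=(a_1^2,a_2^2)$ and $\tau_+=(b_1^2,b_2^2)$, with $a_1,a_2$ coprime. By (3.2), $g_-$ is a square multiple of $g_+$ in every $H_p$. By Proposition 3.1, some orientation has no exceptional prime. This proves (2)⇒(3). ∎

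## 5. Arithmetic lemmas

We will not evaluate the sums $B_t$. The next two lemmas contain what we need to know about them.

**Lemma 5.1.** *For admissible $(a,k,l)$, each $B_t$ lies in $\mathbb Z[1/a]$, and $B_t\equiv(a^2-1)/8\pmod{2\mathbb Z_2}$.*

*Proof.* Put $C_t=2\cos\theta_t$ and $S_t=2i\sin\theta_t$. In the ring $\mathbb Z[\exp(2\pi i/a),1/a]$, each $S_t$ is a unit and $C_t\equiv S_t\pmod2$. Pairing opposite terms gives
$$B_1=\sum\frac{28C_1+C_2C_3}{S_1^2S_2S_3},$$
summed over the first $(|a|-1)/2$ terms. The number $B_1$ is Galois invariant, so it lies in $\mathbb Z[1/a]$. Modulo 2 it equals $\sum S_1^{-2}=-(a^2-1)/24$. The same argument applies to $B_2$ and $B_3$. ∎

**Lemma 5.2.** *Let $k_0$ be odd and $l_0$ even, both positive and prime to 7. For every invertible class $C$ modulo $k_0l_0$ there is a non-zero class $C'$ modulo 7 such that $B_2(a,k_0,l_0)\not\equiv0\pmod 7$ for all $a\in C\cap C'$.*

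*Proof.* We use the classical residue proof of Dedekind reciprocity (compare [Z]). Let
$$f(x)=\csc^2(k_0x)\cot(2x)\cot(l_0x).$$
This function has period $\pi$ and decays as $|\operatorname{Im}x|\to\infty$. For $a\in C$ prime to 7,
$$8B_2\equiv\sum_{t=1}^{|a|-1}f(\pi t/a)\pmod 7.$$
By the residue theorem, the sum equals $-\sum_{x_0}\operatorname{Res}_{x_0}\big(f(x)\,a\cot ax\big)$. Here $x_0$ runs over the poles of $f$ modulo $\pi$, all of which lie in $\frac{\pi}{k_0l_0}\mathbb Z$.

A pole $x_0\ne0$ has order at most 3, and $ax_0$ modulo $\pi$ is non-zero and depends only on $C$. Its residue is therefore a polynomial in $a\in C$ of degree at most 3. The residue at $0$ is a polynomial of degree 4 with leading coefficient $-1/(90k_0^2l_0)$.

All the coefficients are algebraic and integral at 7. Indeed, the terms of the expansions that occur have denominators involving only primes dividing $30k_0l_0$. Modulo a prime above 7 we obtain a polynomial of degree exactly 4. It cannot vanish on all six elements of $\mathbb F_7^\times$. ∎

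Fix odd integers $a,b$ and $n\geq1$. A **$p$-adic solution** is a point $w=(k,l,k',l')\in\mathbb Z_p^4$ with
$$a^2k'l'-b^2kl=2n$$
that satisfies the following conditions:

- $kl$ is a unit if $p\mid a$, and $k'l'$ is a unit if $p\mid b$;
- $k,k'$ are odd and $l,l'$ are even if $p=2$.

**Lemma 5.3.** *Suppose $p$-adic solutions are given for a finite set of primes that includes all divisors of $2ab$. They can be simultaneously approximated, arbitrarily well, by integers for which $(a,k,l)$ and $(b,k',l')$ are admissible and $e=n$.*

*Proof.* Each solution gives a matrix
$$X_p=\begin{pmatrix}ak'&bk\\ bl&al'\end{pmatrix}$$
of determinant $2n$. Let $p^{f_p}$ generate the ideal of its entries, and let $f=\prod p^{f_p}$. By the Smith normal form,
$$X_p=U_p\operatorname{diag}(f,2n/f)\,V_p\quad\text{with } U_p,V_p\in SL_2(\mathbb Z_p).$$
The map $SL_2(\mathbb Z)\to SL_2(\mathbb Z/m)$ is onto for every $m$. So the $X_p$ can be approximated by one integer matrix of determinant $2n$. The required divisibility, parity and coprimality conditions are open conditions at the primes dividing $2ab$. ∎

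For each odd prime $p$ fix a non-square unit $\nu_p\in\mathbb Z_p$, with $\nu_p=-1$ if $p\equiv3\pmod4$. When $hh'=\nu_pc^2$ for a unit $c$, put
$$T(w)=\frac{sh'-s'h}{4c}.\tag{5.1}$$
This is defined up to sign. After a choice of $c$, it is analytic on each residue class modulo $p$.

**Lemma 5.4.** *Let $p$ be odd and $T\in\mathbb Z_p$, with $3\mid T$ if $p=3$. There are units $k,l,k',l',c$ with $hh'=\nu_pc^2$ and $T(w)=T$. For $p=7$ we can also arrange $k^2\not\equiv l^2\pmod 7$.*

*Proof.* Choose units $x,x'$ with $xx'=\nu_p$. Set $k=xl$, $k'=x'l'$, $l=zl'$ and $c=ll'$. The equation becomes
$$\kappa\, l^2=4(xz^2+Tz-x'),\qquad\text{where }\kappa=(x-x')(\nu_p-1).\tag{5.2}$$
In each case below $\kappa$ is a unit. By Hensel's lemma it then suffices to solve (5.2) modulo $p$ with $z,l\neq0$. If $T^2+4\nu_p\not\equiv0$, this conic has at least $p-1$ points, with at most two on each axis.

*Case $p\equiv1\pmod 4$.* Here $T^2+4\nu_p\not\equiv0$. Take $x=1$, so that $\kappa=-(\nu_p-1)^2$. No point has $z=0$, and $p-1>2$.

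*Case $p\equiv3\pmod 4$, $p\ge7$.* The conic $y^2=-2(x^2+1)$ has at least six points. So we can choose $x\ne0$ such that $\kappa x=-2(x^2+1)$ is a non-zero square. For $p=7$ take $x=2$.

If $T^2+4\nu_p\not\equiv0$, use $p-1>4$. Otherwise (5.2) reads $\kappa l^2=4x(z-z_0)^2$, and any $z\ne0,z_0$ works.

*Case $p=3$.* Take $x=z=1$. Then (5.2) reads $l^2=-2-T\equiv1\pmod 3$. ∎

## 6. Realisation: (3) implies (1)

Orient $M$ as in (3). Write $n=d^2r$, where $d$ is the product of $p^{v_p(n)/2}$ over the exceptional primes. Then $\gcd(d,2r)=1$.

We will choose $a=d\alpha$ and $b=d\beta$, and then fix the remaining parameters modulo $a$ and $b$. This freezes the sums $B_t$ and turns (2.3) into a polynomial. The invariants can then be adjusted one prime at a time.

### Step 0. The invariants of $M$

For each $p\mid n$, choose a generator $g$ of $H_p$ with
$$\operatorname{lk}(g,g)=\begin{cases}1/n,& p\mid r,\\ 1/(\nu_pn),& p\mid d.\end{cases}$$
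Write $p_M=T_pg$ with $T_p\in\mathbb Z_p$.

We choose $T_2$ more carefully. Two quadratic refinements of a linking form differ by a homomorphism. So there is an integer $T_2\equiv n\pmod 2$ with
$$q(xg)=\frac{x^2+T_2x}{2n}\quad\text{on }H_2,$$
and then $p_M=T_2g$. If $n$ is odd, take $T_2=1$. We claim that
$$\mu_2:=\mu(M)-\tfrac18\big(T_2^2/n-1\big)\quad\text{has odd denominator.}\tag{6.1}$$

To see this, compare (2.2) with the same formula for the rank-one lattice $(n)$ with characteristic covector $T_2$. Both Gauss sums factor over the primes dividing $n$, and the factors at 2 agree.

At an odd prime, complete the square. Up to a root of unity of odd order, the factor is the Gauss sum of $\frac12\operatorname{lk}(x,x)$. For $p\mid r$ the two linking forms are isomorphic. For $p\mid d$ both Gauss sums equal $p^{v_p(n)/2}$, because $v_p(n)$ is even. This proves (6.1).

We regard $\mu_2$ as an element of $\mathbb Z_2/4\mathbb Z_2$.

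### Step 1. Data at the exceptional primes

For each $p\mid d$, Lemma 5.4 gives a point $w_p$ with $T(w_p)=T_p$. The anisotropic equation
$$\alpha_p^2h'-\beta_p^2h=2r\tag{6.2}$$
has $p+1$ solutions modulo $p$. So it has a solution in $\mathbb Z_p$ with $\alpha_p$ a unit. For $p=7$ we can take $\beta_7$ to be a unit too.

If $7\mid d$ and $7\mid T_7$, we make a special choice instead. Take $w_7=(1,1,u,-2/u)$ with $u\in1+7\mathbb Z_7$. Then $hh'=-2$ is a non-square. At $u=1$ we have $sh'-s'h=-21$, and $ds'/du$ is a unit. So $u$ can be chosen with $T(w_7)=T_7$.

Equation (6.2) now reads $-\alpha_7^2(2+\theta)=2r$, where $\theta=\beta_7^2/\alpha_7^2$. Modulo 7, the numbers $1,2,4$ are squares and $3$ is not. So we can solve it with $\theta\in\{1,2\}$.

### Step 2. Choice of $a$

Choose positive integers $k_0$ odd and $l_0$ even. For each $p\mid d$, require them to agree modulo $d\,\mathbb Z_p$ with the first two entries of $w_p$. If $7\nmid d$, take them prime to 7. Consider these conditions on $\alpha$:

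- $d\alpha\equiv\pm3\pmod 8$;
- $\alpha^2$ is $p$-adically close to $\alpha_p^2$ for each $p\mid d$;
- if $7\nmid d$, then $B_2(d\alpha,k_0,l_0)\not\equiv0\pmod7$.

By Lemma 5.2 and the Chinese remainder theorem, they hold on an invertible class $\alpha_*$ modulo some multiple $J$ of $56\,d\,r\,k_0l_0$. They then also hold on the class $-\alpha_*$.

The quadratic character $\big(\frac{-2rk_0l_0}{\cdot}\big)$ is an odd Dirichlet character modulo $J$, so it equals 1 on one of these two classes. By Dirichlet's theorem there is a prime $\alpha\nmid J$ that satisfies the three conditions and for which $-2rk_0l_0$ is a square modulo $\alpha$.

Put $a=d\alpha$ and $B_t=B_t(a,k_0,l_0)$. If $7\nmid d$, fix a sign $\varepsilon$ with $B_2+\varepsilon B_3\not\equiv0\pmod 7$.

### Step 3. Choice of $b$

By the Chinese remainder theorem, choose $\beta>0$ prime to $2r$ such that $\beta$ and $b=d\beta$ satisfy:

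- $\beta^2k_0l_0\equiv-2r\pmod\alpha$;
- $\beta$ is $p$-adically close to $\beta_p$ for each $p\mid d$;
- $1-(b^2-1)/8\equiv\mu_2\pmod2$;
- if $7\nmid d$, then $b\equiv a\pmod 7$.

If $7\mid r$ and $7\mid T_7$, we strengthen the last condition by also requiring
$$b^2+abT_7+\varepsilon n-a^2\equiv0\pmod{49}.\tag{6.3}$$
This is possible because $b=a$ is a simple root modulo 7.

Note that $\gcd(ab,r)=1$. Call a $p$-adic solution **good** in each of these cases:

- $p\nmid n$;
- $p\mid r$ and $P/(ab)\equiv T_p\pmod{n\mathbb Z_p}$;
- $p\mid d$, the product $hh'$ is a non-square, and $T(w)\equiv\pm T_p\pmod{n\mathbb Z_p}$.

Goodness is an open condition. By Proposition 3.3, an integer solution that is good at every prime has the same triple $(H^4,\operatorname{lk},p_M)$ as $M$.

### Step 4. Primes dividing $ab$

We choose good solutions at these primes.

- For $p\mid d$, take $w_p$ and replace $l'$ by $(2r+\beta^2kl)/(\alpha^2k')$. We take the approximations in Steps 2 and 3 close enough that this changes $w_p$ only by a multiple of $n$. We keep the name $w_p$.
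- For $p=\alpha$, take $\big(k_0,\,-2r/(\beta^2k_0),\,0,\,0\big)$.
- For $p\mid\beta$ with $p\nmid d$, take $(0,0,1,2r/\alpha^2)$.

These choices fix $(k,l)\equiv(k_0,l_0)$ modulo $a$, and they fix $(k',l')$ modulo $b$. They therefore fix the sums $B_t$ and the corresponding sums $B_t'$ for $b$. On integer solutions with these residues, $\mu$ is given by the rational polynomial
$$\Phi(w)=\frac18\Big(\frac{P^2}{a^2b^2n}-1\Big)+A(w),$$
where $A$ is the affine function
$$A(w)=\frac{2B_1+kB_2+lB_3}{a^2}-\frac{2B'_1+k'B'_2+l'B'_3}{b^2}.$$

### Step 5. Other odd primes

Let $p\nmid2ab$. The expressions
$$u_\pm=a(k'\pm l')+b(k\pm l),\qquad v_\pm=a(k'\pm l')-b(k\pm l)$$
are linear coordinates on $\mathbb Z_p^4$. A point is a solution with a prescribed value of $P$ exactly when
$$u_\pm v_\pm=c_\pm,\qquad\text{where } c_\pm=4(P\pm n-a^2+b^2).\tag{6.4}$$
Taking $u_\pm=1$ and $v_\pm=c_\pm$ realises every value of $P$. In particular, good solutions exist.

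### Step 6. The prime 2

Prescribe $P=abT_2$. Then $8\mid c_\pm$. Solve (6.4) by
$$k=1/b,\qquad l=0,\qquad a(k'\pm l')=\sqrt{1+c_\pm},$$
taking the square roots congruent to 1 modulo 4. Then $k'$ is odd and $l'$ is even, so this is a good solution.

By Lemma 5.1 all the $B_t$ are odd, and
$$A\equiv1-(b^2-1)/8\equiv\mu_2\pmod2.$$
Replacing $(k,l)$ by $(-k,-l)$ in this 2-adic solution preserves $e$ and $P$. It changes $A$ by $2$ modulo 4, because the coefficients of $A$ are fixed. So one of the two solutions has
$$\Phi\equiv\mu(M)\pmod{4\mathbb Z_2}.$$

### Step 7. The prime 7

We show that the values of $\Phi$ on good solutions fill a coset of $\mathbb Z_7/7\mathbb Z_7$ in $\mathbb Q_7/7\mathbb Z_7$. We do so without changing the residues fixed in Step 4.

In each case the formulas give $8\Phi\equiv\operatorname{lk}(p_M,p_M)$ modulo $\mathbb Z_7$. By (2.1), this coset contains $\mu(M)$.

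**The case $7\nmid d$.** Here $7\nmid ab$, so $A$ has coefficients in $\mathbb Z_7$.

Suppose first that $7\mid n$ and $7\nmid T_7$. Use the solutions of Step 5 with $P=ab(T_7+tn)$ for $t=0,\dots,6$. They agree modulo 7, and $8\Phi$ changes by $2tT_7$ modulo 7. This fills a coset.

Otherwise we can fix a good value of $P$ with $49\mid c_\varepsilon$. If $7\nmid n$, this holds because $P$ is unrestricted. If $7\mid n$, it holds for $P=abT_7$ by (6.3).

Keep the pair $(u_{-\varepsilon},v_{-\varepsilon})$ fixed. The solutions of $u_\varepsilon v_\varepsilon=c_\varepsilon$ reduce modulo 7 to all points of both coordinate axes, including the origin.

The linear part of $A$ is non-zero modulo 7 on this plane, because its coefficient of $k+\varepsilon l$ is $(B_2+\varepsilon B_3)/2a^2$. So $A$ takes all seven values on one of the axes.

**The case $7\mid d$.** Here $\alpha$ and $\beta$ are units at 7. Put $G=s^2/h$, $G'=s'^2/h'$ and
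$$\Theta=\frac{(sh'-s'h)^2}{16hh'e},\qquad R=\frac{G'}{b^2}-\frac G{a^2}+64A .$$
Direct expansion gives the identity
$$\frac{P^2}{a^2b^2e}+8A=\Theta+\frac R8.\tag{6.5}$$

We first show that $R$ is $\mathbb Z_7$-valued on $w_7+d\,\mathbb Z_7^4$. Consider the admissible integer points with the residues of Step 4, without imposing $e=n$. They are dense in this set, and all have $e\neq0$.

For each of them, Proposition 3.3(ii) shows that the self-linking of the spin class is $\Theta$ modulo $\mathbb Z_7$. Then (2.1), (2.3) and (6.5) give $R\in\mathbb Z_7$. The claim follows by continuity.

The Taylor series of $G$ and $G'$ at $w_7$ have coefficients in $\mathbb Z_7$. Let $G_2,G_2'$ be their quadratic terms. Then
$$R(w_7+dt)\equiv(\text{an affine function of }t)+\frac{G_2'(t)}{\beta^2}-\frac{G_2(t)}{\alpha^2}\pmod{7\mathbb Z_7}.\tag{6.6}$$
By the integrality just proved, the affine function has coefficients in $\mathbb Z_7$. On solutions, where $e=n$, we have
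$$\Phi=-\tfrac18\big(T(w)^2/n+1\big)+R/64 .$$

*Subcase $7\nmid T_7$.* Replace $(k,l)$ by $(ku,l/u)$ with $u\in1+n\mathbb Z_7$. This preserves $e$, and by (6.6) it preserves $R$ modulo 7. Since $k^2\not\equiv l^2$, it changes $T(w)$ by an arbitrary multiple of $n$. So $T(w)^2/n$, and hence $\Phi$, fills a coset.

*Subcase $7\mid T_7$.* Now $w_7\equiv(1,1,1,-2)\pmod 7$. We keep both $e/d^2$ and $T(w)$ constant. Modulo 7, the differentials of these two constraints are
$$t_4-2t_3=\theta(t_1+t_2),\qquad t_1+t_2+3t_4=0 .$$
They are independent, and their common solutions are
$$t=\big(y+x,\ y-x,\ (2-\theta)y,\ 4y\big),\qquad x,y\in\mathbb F_7 .$$
By Hensel's lemma, each such $t$ lifts to a good solution $w_7+dt$ with $T(w)$ unchanged.

Write $s_1,h_1$ and $s_2,h_2$ for the linear and quadratic Taylor terms of $s$ and $h$. With $f=s/h$ evaluated at the base point,
$$G_2=\frac{(s_1-fh_1)^2}h+2fs_2-f^2h_2 .$$
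The same formula holds for $G_2'$, and $f\equiv-1$ at both $(1,1)$ and $(1,-2)$. Substituting $t$ gives, modulo 7:

| $\theta$ | $G_2$ | $G_2'$ | $G_2'-\theta G_2$ |
|---|---|---|---|
| 1 | $4x^2+3y^2$ | $2y^2$ | $3x^2-y^2$ |
| 2 | $4x^2+3y^2$ | $y^2$ | $-x^2+2y^2$ |

By (6.6), $R$ modulo 7 is a quadratic polynomial in $(x,y)$ with non-degenerate quadratic part. Such a polynomial takes every value in $\mathbb F_7$. So $\Phi$ again fills a coset.

In all cases there is a good 7-adic solution with
$$\Phi\equiv\mu(M)\pmod{7\mathbb Z_7}.$$

### Step 8. Conclusion

Apply Lemma 5.3 to the chosen solutions at the primes dividing $14abn$. We obtain $M'=M_{\underline a,\underline b}$ with
$$(H^4(M'),\operatorname{lk},p_{M'})\cong(H^4(M),\operatorname{lk},p_M).$$
In $\mathbb Q/28\mathbb Z=\bigoplus_p\mathbb Q_p/28\mathbb Z_p$, the invariants $\mu(M')$ and $\mu(M)$ agree at 2 and 7 by Steps 6 and 7. They agree at every other prime by (2.1).

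By the classification theorem, $M'$ is diffeomorphic to $M$. This completes the proof of Theorem A. ∎
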